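\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\undim}{\underline{dim}}
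\newcommand{\modc}{\operatorname{mod}}
\newcommand{\sh}{\mathbin{{\sqcup}\mkern-3mu{\sqcup}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}

\title{Exceptional sequences and records of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Sen counted the complete exceptional sequences of a linearly oriented quiver of type $A_n$ by their numbers of relatively projective and relatively injective terms. We solve this problem for every Dynkin type, every orientation and every length, and we keep track of the positions of these terms. The answer is a shuffle formula in which the orientation enters only through the records of orderings of sets of vertices. We deduce that, for a connected quiver, the three variable generating function is a product of linear forms exactly when the quiver is linearly oriented of type $A_n$, $B_n$ or $C_n$. We also extend the parent relation of the Igusa--Sen forests to all hereditary algebras. In every Dynkin type the position of the parent is uniformly distributed. This confirms Igusa's expectation that relative projectivity of the different terms fails to be independent in types $D$, $E$ and $F$.
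\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A \emph{Dynkin algebra} is a finite dimensional hereditary algebra $\Lambda$ of finite representation type. If $\Lambda$ is connected, with $n$ simple modules, Weyl group $W$ and Coxeter number $h$, then it has $n!h^n/|W|$ complete exceptional sequences \cite{ONSFR}. This number does not depend on the orientation of the quiver. Neither does its refinement by the number of relatively projective terms \cite{JV}, \cite{I2}. The orientation begins to matter when relatively projective and relatively injective terms are counted together. The purpose of this paper is to determine how.

Recall that $(E_1,\cdots,E_k)$ is an \emph{exceptional sequence} if the $E_i$ are indecomposable modules without self-extensions and $\Hom(E_j,E_i)=0=\Ext(E_j,E_i)$ whenever $i<j$. It is \emph{complete} if $k=n$. In that case $E_i$ is \emph{relatively projective} if it is projective in the wide subcategory $\gen{E_1,\cdots,E_i}$ generated by the first $i$ terms, and \emph{relatively injective} if it is injective in $\gen{E_i,\cdots,E_n}$. As in \cite{CI}, a shorter sequence is regarded as the right end of a complete one. Chen and Igusa \cite{CI} proved that each term has at least one of the two properties. So each term has one of three \emph{types}:

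\smallskip
$a$: relatively projective only,

$b$: relatively injective only,

$c$: both, in which case the term is called a \emph{root}.
\smallskip

Let $G_{\Lambda,k}(a,b,c)$ be the sum, over all exceptional sequences of length $k$, of the product of the types of the terms, and let $G_\Lambda=G_{\Lambda,n}$. For the quiver $1\to2\to\cdots\to n$, Igusa and Sen \cite[Theorem C]{IS1} proved that
\begin{equation}\label{eq: IS}
	G_\Lambda=c\prod_{j=1}^{n-1}\bigl(ja+(n-j)b+c\bigr).
\end{equation}
They read the types from a rooted labeled forest and applied the enumeration of forests in \cite{ER}, \cite{GS}. They also showed that \eqref{eq: IS} fails for every nonlinear orientation of $A_n$.

We compute a finer invariant for all Dynkin algebras. The types of the terms of a sequence, read from left to right, form a word in \emph{noncommuting} letters $a,b,c$. Let $\Psi_\Lambda$ be the sum of these words over all exceptional sequences of all lengths. Our formula has two ingredients, both indexed by subsets of the vertex set $V$ of the quiver.

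The first ingredient does not depend on the orientation. For $v\in T\subseteq V$, let $h(v,T)$ be the Coxeter number of the component of $v$ in the diagram induced on $T$. Define $\Phi_T$ recursively by
\begin{equation}\label{eq: Phi}
	\Phi_T=1+\sum_{v\in T}\Phi_{T\setminus v}\cdot\left(a+\Bigl(\frac{h(v,T)}2-1\Bigr)b\right).
\end{equation}
The second ingredient depends only on the partial order in which $u\le v$ if there is a path from $v$ to $u$. In an ordering $(u_1,\cdots,u_r)$ of a set $U\subseteq V$, call $u_i$ a \emph{record} if there is no $j<i$ with $u_j<u_i$. Let
\[
	R_U=\sum_{(u_1,\cdots,u_r)}z_1z_2\cdots z_r,\qquad
	z_i=\begin{cases}c-a&\text{if $u_i$ is a record,}\\ b-a&\text{otherwise,}\end{cases}
\]
where the sum is over all orderings of $U$. Finally, let $\sh$ be the shuffle product, which sends two words to the sum of all their interleavings.

\begin{customthm}{A}\label{thm A}
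(Theorem \ref{thm: main}) For every Dynkin algebra $\Lambda$,
\[
	\Psi_\Lambda=\sum_{U\subseteq V}R_U\sh\Phi_{V\setminus U}.
\]
\end{customthm}

For example, the quiver $1\to2$ has three complete exceptional sequences $(S_1,S_2)$, $(S_2,P_1)$, $(P_1,S_1)$. With $x=c-a$ and $y=b-a$, the degree two part of Theorem \ref{thm A} is
\[
	cc+ac+cb=a(2a+b)+2(xa+ax)+x(x+y).
\]
The version proved in the text also records a vertex for each root. The same argument counts the sequences having a root over a Euclidean quiver (Corollary \ref{cor: Euclidean}). When the letters commute, the recursion is no longer needed and we obtain the following extension of \eqref{eq: IS}.

\begin{customcor}{B}\label{cor B}
(Corollary \ref{cor: commutative}) For every Dynkin algebra $\Lambda$,
\[
	G_\Lambda=\sum_{U\subseteq V}\frac{n!}{|U|!}\left(\sum_{\sigma}(c-a)^{\rec\sigma}(b-a)^{|U|-\rec\sigma}\right)\prod_{C}\prod_{d}\frac{da+(h_C-d)b}{d}.
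\]
Here $\sigma$ runs over the orderings of $U$, $\rec\sigma$ is its number of records, $C$ runs over the components of $V\setminus U$, $h_C$ is the Coxeter number of $C$, and $d$ runs over the degrees of the Weyl group of $C$.
\end{customcor}

In \cite[Theorem A2]{IS1}, the type of a term is determined by the position of its parent in the forest. That forest is defined by inclusion of supports, which does not give a forest for general quivers. We give a homological definition of the parent. It applies to every hereditary algebra and agrees with theirs for linear $A_n$. A root has no parent, a term of type $a$ has its parent on its right, and a term of type $b$ has its parent on its left.

\begin{customthm}{C}\label{thm C}
(Theorem \ref{thm: parents}, Corollary \ref{cor: independence}) Choose a complete exceptional sequence uniformly at random over a connected Dynkin algebra with $n\ge2$. Then for all $j\ne k$,
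\[
	\PP(E_j\text{ is the parent of }E_k)=\frac{h-2}{(n-1)h}.
\]
The $n$ events ``$E_k$ is relatively projective'' are independent if and only if the Dynkin type is $A_n$, $B_n$, $C_n$ or $G_2$.
\end{customthm}

Independence in these four types is due to Igusa \cite{I1} and to Igusa and Sen \cite{IS2}. Igusa \cite{I1} showed that it fails for $D_4$ and predicted that it fails in all the remaining types.

Our last result extends the product \eqref{eq: IS} to all lengths, gives its analogue in types $B$ and $C$, and shows that there is no such product for any other connected Dynkin algebra.

\begin{customthm}{D}\label{thm D}
(Theorems \ref{thm: products}, \ref{thm: converse}) Let $1\le k\le n$. For linearly oriented $A_n$,
\[
	G_{\Lambda,k}=\frac1{k+1}\binom nk\bigl((n-k)b+(k+1)c\bigr)\prod_{j=1}^{k-1}\bigl(ja+(n-j)b+c\bigr).
\]
For linearly oriented $B_n$ or $C_n$,
\[
	G_{\Lambda,k}=\binom nk\prod_{j=0}^{k-1}\bigl(ja+(n-1-j)b+c\bigr).
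\]
For every other connected Dynkin algebra, $G_\Lambda$ is not a product of linear forms, even over $\mathbb C$.
\end{customthm}

Several specializations of $\Psi_\Lambda$ were known. Setting $c=a$ forgets relative injectivity. For complete sequences this specialization is given by a recursion of Igusa \cite{I1}, based on \cite{ONSFR}, of which \eqref{eq: Phi} is a restatement for all lengths. It was computed for all lengths in types $A$, $B$, $C$ in \cite{I1}, \cite{IS2}. In commuting variables it counts $m$-clusters \cite{I2} and agrees with a product of Josuat-Verg\`es \cite{JV}. The closest work to ours is that of Chen and Igusa \cite{CI}. They relate the specialization $c=b$ to positive $m$-clusters. They also study the specialization $a=b$, which remembers only the roots: they characterize roots by their supports, show that a given term is a root with probability $2/h$, and relate the correlations between roots to paths in the quiver. We use their characterization of roots. The new step is to find how deleting a root changes the types of all the other terms (Proposition \ref{prop: deletion}) and to solve the resulting recursion. Apart from \eqref{eq: IS} and small examples, we know of no earlier formula for the joint distribution of the three types.

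In outline, section \ref{sec 1} contains the representation theory, section \ref{sec 2} proves the shuffle formula, section \ref{sec 3} treats parents, and section \ref{sec 4} treats product formulas.

\section{Relatively projective and injective terms}\label{sec 1}

We follow one term as it is moved through an exceptional sequence. Then we describe what happens when a root is deleted. In this section $\Lambda$ is any finite dimensional hereditary algebra over a field. Modules are finite dimensional and are taken up to isomorphism.

\subsection{The type of a term}

Let $V$ be the vertex set of the valued quiver of $\Lambda$, let $n=|V|$, and let $P_v$, $I_v$ be the indecomposable projective and injective modules at $v$. The partial order on $V$ satisfies
\[
	u\le v\iff u\in\supp P_v\iff v\in\supp I_u.
\]
For $T\subseteq V$, let $\Lambda_T$ be the quotient of $\Lambda$ whose modules are those supported in $T$. It is hereditary, and its quiver is the full subquiver on $T$. We write $M^\perp$, resp. ${}^\perp M$, for the category of modules on which $\Hom(M,-)$ and $\Ext(M,-)$, resp. $\Hom(-,M)$ and $\Ext(-,M)$, vanish. Thus $P_v^\perp={}^\perp I_v=\modc\Lambda_{V\setminus v}$. The Euler form $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Ext(X,Y)$ is bilinear in the dimension vectors.

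A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Perpendicular categories are wide. In a wide subcategory $\Ext$ is the same as in $\modc\Lambda$. Hence a projective or injective object of a wide subcategory remains so in each smaller wide subcategory containing it. We use the following standard facts \cite{CB}, \cite{R}.

\begin{enumerate}
\item[(F1)] If $(X_1,\cdots,X_r)$ is exceptional, then $\gen{X_1,\cdots,X_r}$ is equivalent to the module category of a hereditary algebra with $r$ simple modules. The vectors $\undim X_i$ form a basis of the group generated by the dimension vectors of its objects.
\item[(F2)] Any exceptional sequence can be completed by adding terms on the left. For a complete sequence and $0\le i\le n$,
\[
	\gen{E_1,\cdots,E_i}=\Bigl(\bigoplus_{j>i}E_j\Bigr)^\perp,\qquad
	\gen{E_{i+1},\cdots,E_n}={}^\perp\Bigl(\bigoplus_{j\le i}E_j\Bigr).
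\]
\item[(F3)] Given an exceptional sequence of length $n-1$ and a position, exactly one module can be inserted in that position to give a complete exceptional sequence.
\item[(F4)] If $(E_1,\cdots,E_n)$ and $(Y,E_1,\cdots,E_{n-1})$ are complete exceptional sequences, then $Y=I_v$ if $E_n=P_v$, and $Y=\tau E_n$ if $E_n$ is not projective.
\end{enumerate}
By (F1), the other three facts can be applied inside $\gen{X_1,\cdots,X_r}$.

\begin{defn}\label{def: types}
In an exceptional sequence $(E_1,\cdots,E_k)$, the term $E_i$ is \emph{relatively projective} if it is projective in $(E_{i+1}\oplus\cdots\oplus E_k)^\perp$, and \emph{relatively injective} if it is injective in $\gen{E_i,\cdots,E_k}$. It is a \emph{root} if it is both.
\end{defn}

These properties are unchanged when terms are added on the left. By (F2), they agree for complete sequences with the definitions in the introduction and in \cite{IS1}. The next lemma is due to Chen and Igusa; see \cite{BJ} for related results on finite Coxeter groups. We include a short proof.

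\begin{lem}[\cite{CI}]\label{lem: proj or inj}
Every term is relatively projective or relatively injective.
\end{lem}

\begin{proof}
We may assume the sequence is complete. If $X=E_i$ is not injective in $\gen{E_i,\cdots,E_n}$, take the almost split sequence $0\to X\to B\to Y\to0$ in that category. The Auslander--Reiten formulas give $\Hom(Y,X)\cong D\Ext(X,X)=0$ and $\Ext(Y,X)\cong D\End X$. The connecting map $\End X\to\Ext(Y,X)$ is injective since $\End X$ is a division algebra. So it is bijective, and $B\in{}^\perp X$. Therefore $B^\perp$ contains $E_1,\cdots,E_i$. For $M\in\gen{E_1,\cdots,E_i}$, the group $\Ext(X,M)$ is a quotient of $\Ext(B,M)=0$. So $X$ is relatively projective.
\end{proof}

\subsection{Moving one term}\label{ss: moving}

Fix an exceptional sequence $F_\ast=(F_1,\cdots,F_{n-1})$. For $1\le i\le n$, let $X_i$ be the module for which
\begin{equation}\label{eq: completion}
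	(F_1,\cdots,F_{i-1},X_i,F_i,\cdots,F_{n-1})
\end{equation}
is exceptional. By (F1), the quotient of $\ZZ^V$ by the vectors $\undim F_j$ is infinite cyclic, and each $\undim X_i$ generates it. Identify this quotient with $\ZZ$ and let $\varepsilon_i=\pm1$ be the image of $\undim X_i$. We call $\varepsilon_1,\cdots,\varepsilon_n$ the \emph{signs} of $F_\ast$. (The change of sign under a single braid move is also used in \cite{I2}.)

\begin{lem}\label{lem: signs}
Let $p\le q$. Then $\gen{X_p,F_p,\cdots,F_{q-1}}=\gen{F_p,\cdots,F_{q-1},X_q}$. If $\cW_{pq}$ denotes this category, the following are equivalent.
\begin{enumerate}
\item $\varepsilon_p=\varepsilon_q$.
\item $X_q$ is projective in $\cW_{pq}$.
\item $X_p$ is injective in $\cW_{pq}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cW=\gen{F_p,\cdots,F_{q-1},X_q}$ and take $Y\in\cW$ so that $(Y,F_p,\cdots,F_{q-1})$ is exceptional. The category $\cW$ lies in ${}^\perp F_j$ for $j<p$ and in $F_j^\perp$ for $j\ge q$. So $Y=X_p$ by (F3). A complete exceptional sequence of $\cW$ generates $\cW$, which proves the first statement.

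Now apply (F4) in $\cW$. If $X_q$ is projective there, then $X_p$ is the corresponding injective object and $\chi(X_q,X_p)>0$. Otherwise $X_p=\tau_\cW X_q$, which is not injective in $\cW$, and $\chi(X_q,X_p)=-\chi(X_q,X_q)<0$. On the other hand, (F1) gives integers $t,t_j$ with
\[
	\undim X_p=t\,\undim X_q+\sum_{p\le j<q}t_j\undim F_j .
\]
Here $t=\varepsilon_p\varepsilon_q$. Since $\chi(X_q,F_j)=0$ for $j<q$, we get $\chi(X_q,X_p)=t\,\chi(X_q,X_q)$. So $t=1$ in the first case and $t=-1$ in the second.
\end{proof}

The equivalence of (2) and (3) in the next lemma is the characterization of roots from \cite{CI}.

\begin{lem}\label{lem: one change}
The sequence $\varepsilon_1,\cdots,\varepsilon_n$ changes sign at most once. For any $i$, the following are equivalent.
\begin{enumerate}
\item There is no change of sign.
\item $X_i$ is a root of \eqref{eq: completion}.
\item Some vertex $v$ lies in the support of none of the $F_j$.
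\end{enumerate}
When these hold, $v$ is unique, $v\in\supp X_i$, $X_n=P_v$ and $X_1=I_v$.
\end{lem}

\begin{proof}
Suppose $p<i<q$ and $\varepsilon_p\ne\varepsilon_i\ne\varepsilon_q$. By Lemma \ref{lem: signs}, $X_i$ is not projective in $\cW_{pi}\subseteq\cW_{1i}$ and not injective in $\cW_{iq}\subseteq\cW_{in}$. This contradicts Lemma \ref{lem: proj or inj}. So there is at most one change of sign.

By Lemma \ref{lem: signs}, (2) means $\varepsilon_1=\varepsilon_i=\varepsilon_n$. So (1) and (2) are both equivalent to $\varepsilon_1=\varepsilon_n$, that is, to $X_n$ being projective in $\cW_{1n}=\modc\Lambda$. By (F3), $X_n=P_v$ if and only if all $F_j$ lie in $P_v^\perp$. This gives the equivalence with (3) and the uniqueness of $v$. The remaining claims follow from (F1) and (F4).
\end{proof}

\subsection{Deleting a root}

By Lemma \ref{lem: one change}, a term $E_i$ of a complete exceptional sequence is a root if and only if it is the only term whose support contains some vertex $v$. We then say that $E_i$ is a \emph{root at $v$}. Lemma \ref{lem: signs} gives
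\begin{align}
	\gen{E_i,E_{i+1},\cdots,E_n}&=\gen{E_{i+1},\cdots,E_n,P_v},\label{eq: right}\\
	\gen{E_1,\cdots,E_{i-1},E_i}&=\gen{I_v,E_1,\cdots,E_{i-1}},\label{eq: left}
\end{align}
and all four of these sequences are exceptional. By (F3) in the category \eqref{eq: right}, the root $E_i$ and the vertex $v$ determine each other once $E_{i+1},\cdots,E_n$ are given. In particular, the vertex of a root is well defined in an incomplete sequence: it is the same for all completions on the left.

\begin{defn}
The \emph{word} $w(E_\ast)$ of an exceptional sequence $E_\ast$ has $i$th letter $c_v$ if $E_i$ is a root at $v$. Otherwise the letter is $a$ if $E_i$ is relatively projective and $b$ if it is relatively injective.
\end{defn}

Words are elements of the free associative $\QQ$-algebra on $a$, $b$ and the $c_v$. For $v\in V$, define two endomorphisms $\lambda_v,\rho_v$ of this algebra by
\[
	\lambda_v(c_u)=a\ \text{ for }u<v,\qquad\qquad\rho_v(c_u)=b\ \text{ for }u>v,
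\]
with all other letters fixed.

\begin{prop}\label{prop: deletion}
Let $v\in V$ and $1\le i\le k\le n$. Deletion of the $i$th term is a bijection $E_\ast\mapsto F_\ast$ from the exceptional sequences of length $k$ for $\Lambda$ in which $E_i$ is a root at $v$ to the exceptional sequences of length $k-1$ for $\Lambda_{V\setminus v}$. If the word of $F_\ast$ over $\Lambda_{V\setminus v}$ is $w'w''$, where $w'$ has length $i-1$, then
\[
	w(E_\ast)=\lambda_v(w')\,c_v\,\rho_v(w'').
\]
\end{prop}

\begin{proof}
First let $k=n$. The bijection follows from (F3) and Lemma \ref{lem: one change}. Let $j\ne i$. By the description of roots in terms of supports, $E_j$ is a root at $u$ in $E_\ast$ if and only if it is a root at $u$ in $F_\ast$ and $u\notin\supp E_i$.

\underline{Case 1}: $j<i$. In both sequences, $E_j$ is relatively projective if and only if it is projective in $\gen{E_1,\cdots,E_j}$. So in passing from $F_\ast$ to $E_\ast$, a letter $a$ or $b$ is unchanged. A letter $c_u$ becomes $a$ if $u\in\supp E_i$ and is unchanged otherwise. Suppose the letter is $c_u$. Then $u$ is in the support of none of $E_{i+1},\cdots,E_n$. The modules not supported at $u$ form a wide subcategory. So \eqref{eq: right} shows that $u\in\supp E_i$ if and only if $u\in\supp P_v$, that is, $u<v$.

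\underline{Case 2}: $j>i$. In both sequences, $E_j$ is relatively injective if and only if it is injective in $\gen{E_j,\cdots,E_n}$. So the only possible change is from $c_u$ to $b$, and it occurs exactly when $u\in\supp E_i$. By \eqref{eq: left}, this means $u\in\supp I_v$, that is, $u>v$.

Now let $k<n$. Complete $E_\ast$ on the left. Deleting the root at $v$ from the completion gives a completion of $F_\ast$ on the left over $\Lambda_{V\setminus v}$. So the map is defined, and the formula for $w(E_\ast)$ follows from the complete case. The map is injective because $E_i$ is determined by $v$ and the later terms. To see that it is surjective, complete a given $F_\ast$ on the left over $\Lambda_{V\setminus v}$, insert a root at $v$ in the required place, and discard the terms which were added on the left.
\end{proof}

\section{Generating function for an arbitrary orientation}\label{sec 2}

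In this section we prove Theorem \ref{thm A} and Corollary \ref{cor B}. Let $\Lambda$ be a Dynkin algebra, not necessarily connected, and let
\[
	\Psi_\Lambda=\sum_{E_\ast}w(E_\ast),
\]
where the sum is over all exceptional sequences, including the empty one. Setting all $c_v=c$ gives the polynomial in the introduction. We write $\Psi_{\Lambda,k}$ and $\Phi_{T,k}$ for the parts of $\Psi_\Lambda$ and $\Phi_T$ of degree $k$.

\subsection{Counting relatively projective terms}

The results in this subsection are essentially known. The first is the recursion of \cite{I1}, \cite{I2}, written for all lengths and for disconnected diagrams.

\begin{prop}\label{prop: Phi}
The substitution $c_v\mapsto a$ for all $v$ takes $\Psi_\Lambda$ to the polynomial $\Phi_V$ defined by \eqref{eq: Phi}.
\end{prop}

\begin{proof}
We use induction on $n$, noting that $\Phi_V$ depends only on the Dynkin type. An exceptional sequence with last term $X$ consists of an exceptional sequence in $X^\perp$ followed by $X$. Relative projectivity of the earlier terms can be computed in $X^\perp$. After the substitution, the last letter is $a$ if $X$ is projective and $b$ otherwise.

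We recall three facts from \cite{ONSFR}. Each indecomposable $X$ lies in the $\tau$-orbit of exactly one $P_v$. The category $X^\perp$ then has the same Dynkin type as $\Lambda_{V\setminus v}$. Finally, each component of the diagram has an automorphism $v\mapsto v^\ast$ of order at most two such that the sizes of the orbits of $P_v$ and $P_{v^\ast}$ add up to $h(v,V)$. Since $\Phi_{V\setminus v}=\Phi_{V\setminus v^\ast}$, we may replace the size of each orbit by $h(v,V)/2$ when we sum over $X$. The result is \eqref{eq: Phi}.
\end{proof}

In commuting variables, the part of top degree is
\begin{equation}\label{eq: degrees}
	\Phi_{T,|T|}=|T|!\,\prod_C\prod_d\frac{da+(h_C-d)b}{d},
\end{equation}
where $C$ runs over the components of $T$ and $d$ over the degrees of $C$, with multiplicity. Indeed, Igusa \cite{I2} proved that the value of the left side at $(a,b)=(m+1,m)$ is the number of ordered $m$-clusters. This number is $|T|!\prod_C\prod_d(mh_C+d)/d$ by \cite{FR}, and a homogeneous polynomial is determined by these values. The same recursion and product were obtained earlier for chains of noncrossing partitions in \cite{JV}.

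\subsection{The shuffle formula}

For an ordering $\sigma=(u_1,\cdots,u_r)$ of $U\subseteq V$, put $z(\sigma)=z_1\cdots z_r$, where $z_i=c_{u_i}-a$ if $u_i$ is a record and $z_i=b-a$ otherwise. Records are taken with respect to the order on $V$, so the paths involved may leave $U$. Let $R_U=\sum_\sigma z(\sigma)$. In particular $R_\emptyset=1$.

\begin{thm}[Theorem \ref{thm A}]\label{thm: main}
For every Dynkin algebra $\Lambda$, we have
\[
	\Psi_\Lambda=\sum_{U\subseteq V}R_U\sh\Phi_{V\setminus U}
\]
as polynomials in the noncommuting variables $a$, $b$ and $c_v$, $v\in V$.
\end{thm}

We will show that the right side obeys the rule of Proposition \ref{prop: deletion}. For a polynomial $f$, let $[f]_v$ be the part of $f$ consisting of the words which contain $c_v$. Let $J_v$ be the linear operator given on words by
\[
	J_v(w)=\sum_{w=w'w''}\lambda_v(w')\,c_v\,\rho_v(w'').
\]
By multilinearity, the same formula holds when $w$ is a product of linear forms. Proposition \ref{prop: deletion} says that
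\begin{equation}\label{eq: insertion}
	[\Psi_\Lambda]_v=J_v\bigl(\Psi_{\Lambda_{V\setminus v}}\bigr).
\end{equation}

\begin{lem}\label{lem: shuffle}
If $g$ involves only $a$ and $b$, then $[f\sh g]_v=[f]_v\sh g$ and $J_v(f\sh g)=J_v(f)\sh g$.
\end{lem}

\begin{proof}
We may assume that $f,g$ are words. The first equation is clear. For the second, shuffling $f$ with $g$ and then inserting $c_v$ gives the same arrangements as inserting $c_v$ into $f$ and then shuffling with $g$. In each arrangement the same substitutions are made in the letters of $f$, and the letters of $g$ are fixed by $\lambda_v$ and $\rho_v$.
\end{proof}

Let $<'$ be the order on $V\setminus v$ belonging to the algebra $\Lambda_{V\setminus v}$. It is given by the paths which avoid $v$. So $t<'u$ implies $t<u$, and for $t,u\ne v$,
\begin{equation}\label{eq: two orders}
	\text{if $t<u$ but not $t<'u$, then $t<v<u$.}
\end{equation}
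Write $z'$ and $R'$ for the polynomials defined using $<'$.

\begin{lem}\label{lem: records}
If $v\in U$, then $[R_U]_v=J_v(R'_{U\setminus v})$.
\end{lem}

\begin{proof}
An ordering $\sigma$ of $U$ is the same as an ordering $\sigma'$ of $U\setminus v$ together with a place at which to insert $v$. This place cuts the product $z'(\sigma')$ into a left part $f$ and a right part $g$. It is enough to show that
\begin{equation}\label{eq: one ordering}
	[z(\sigma)]_v=\lambda_v(f)\,c_v\,\rho_v(g).
\end{equation}

\underline{Case 1}: $v$ is not a record of $\sigma$. Then the left side is zero. Let $u$ be the leftmost entry of $\sigma$ with $u<v$. It precedes $v$. It is a record of $\sigma'$, since any $t<'u$ also satisfies $t<v$. So $f$ has the factor $c_u-a$, which $\lambda_v$ sends to zero.

\underline{Case 2}: $v$ is a record of $\sigma$. Then the left side is $z(\sigma)$ with the factor $c_v-a$ replaced by $c_v$. We compare the factors belonging to an entry $u\ne v$ on the two sides of \eqref{eq: one ordering}.

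Suppose that $u$ precedes $v$. No entry preceding $v$ is less than $v$. So $\lambda_v$ fixes $c_u$ and, by \eqref{eq: two orders}, $u$ is a record of $\sigma$ if and only if it is a record of $\sigma'$. The factors agree.

Suppose that $u$ follows $v$ and $u>v$. Then its factor in $z(\sigma)$ is $b-a$. Its factor in $g$ is $c_u-a$ or $b-a$, and $\rho_v$ sends both of these to $b-a$.

Finally, suppose that $u$ follows $v$ and $u\not>v$. Then $\rho_v$ fixes $c_u$. By \eqref{eq: two orders}, the same vertices lie below $u$ in the two orders. Again the factors agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\Theta_\Lambda$ denote the right side. We use induction on $n$, both sides being $1$ when $n=0$. Let $v\in V$. Only sets $U$ containing $v$ contribute to $[\Theta_\Lambda]_v$. By Lemmas \ref{lem: shuffle} and \ref{lem: records},
\begin{equation}\label{eq: Theta}
	[\Theta_\Lambda]_v=\sum_{U\ni v}J_v(R'_{U\setminus v})\sh\Phi_{V\setminus U}=J_v\bigl(\Theta_{\Lambda_{V\setminus v}}\bigr).
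\end{equation}
By induction and \eqref{eq: insertion}, this equals $[\Psi_\Lambda]_v$. Since $v$ was arbitrary, $\Psi_\Lambda-\Theta_\Lambda$ involves only $a$ and $b$. It is therefore unchanged when every $c_v$ is replaced by $a$.

This substitution takes $\Psi_\Lambda$ to $\Phi_V$ by Proposition \ref{prop: Phi}. It takes $R_U$ to zero for $U\ne\emptyset$, because the first entry of an ordering is a record. So it also takes $\Theta_\Lambda$ to $\Phi_V$. Hence $\Psi_\Lambda=\Theta_\Lambda$.
\end{proof}

\begin{cor}\label{cor: Euclidean}
Let $\Lambda$ be a hereditary algebra such that $\Lambda_T$ is a Dynkin algebra for every $T\subsetneq V$, for instance the path algebra of an acyclic Euclidean quiver. Then only finitely many exceptional sequences have a root. The sum of their words is obtained from $\sum_{U\ne\emptyset}R_U\sh\Phi_{V\setminus U}$ by discarding the words which involve only $a$ and $b$.
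\end{cor}

\begin{proof}
Equation \eqref{eq: insertion} holds for every hereditary algebra, and here its right side is a finite sum. Equation \eqref{eq: Theta} does not involve the term $U=\emptyset$. Now apply Theorem \ref{thm: main} to each $\Lambda_{V\setminus v}$.
\end{proof}

\subsection{Commuting variables}

From now on we set all $c_v=c$, and we write
\[
	x=c-a,\qquad y=b-a.
\]

\begin{cor}[Corollary \ref{cor B}]\label{cor: commutative}
For every Dynkin algebra $\Lambda$,
\[
	G_\Lambda=\sum_{U\subseteq V}\binom n{|U|}\Bigl(\sum_\sigma x^{\rec\sigma}y^{|U|-\rec\sigma}\Bigr)\,\Phi_{V\setminus U,\,n-|U|},
\]
where $\sigma$ runs over the orderings of $U$ and the last factor is the product \eqref{eq: degrees}.
\end{cor}

\begin{proof}
If $f,g$ are homogeneous of degrees $r,s$, then $f\sh g$ becomes $\binom{r+s}rfg$ when the letters commute. Apply this to the degree $n$ part of Theorem \ref{thm: main}.
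\end{proof}

\begin{eg}\label{eg: A3}
Take the quiver $1\to2\leftarrow3$. An ordering of $V$ has one, two or three records according as the vertex $2$ is in the first, second or third place. Grouping the terms by $|U|$ gives
\begin{align*}
	G_\Lambda&=2a(a+b)(3a+b)+6ax(3a+b)+6ax(2x+y)+2x(x^2+xy+y^2)\\
	&=2a^2b+2b^2c+4abc+4ac^2+2bc^2+2c^3.
\end{align*}
This agrees with the value given for this quiver in \cite{IS1}.
\end{eg}

\begin{eg}
Take $D_4$ with all arrows pointing away from the central vertex. Grouping by $|U|$ again,
\begin{align*}
	G_\Lambda={}&6a(a+2b)(2a+b)^2+24ax(2a+b)^2+36ax\bigl((3a+b)x+ay\bigr)\\
	&+48ax^2(x+y)+6x^3(x+3y)\\
	={}&6\bigl(c^4+(a+3b)c^3+a(a+5b)c^2+a(a^2+3ab+4b^2)c+ab(a^2+5ab+2b^2)\bigr).
\end{align*}
Thus $48$ of the $162$ complete exceptional sequences have no root.
\end{eg}

\section{Parents}\label{sec 3}

We use the signs of section \ref{ss: moving} to give a parent to every term which is not a root. Then we compute the distribution of its position.

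\subsection{The parent of a term}

Here $\Lambda$ is any hereditary algebra and $E_\ast$ is a complete exceptional sequence.

\begin{defn}\label{def: parent}
If $E_k$ has type $a$, its \emph{parent} is $E_j$ for the smallest $j>k$ such that $E_k$ is not injective in $\gen{E_k,\cdots,E_j}$. If $E_k$ has type $b$, its \emph{parent} is $E_j$ for the largest $j<k$ such that $E_k$ is not projective in $\gen{E_j,\cdots,E_k}$.
\end{defn}

A term keeps its parent when it is moved through the sequence:

\begin{prop}\label{prop: parent}
In the notation of section \ref{ss: moving}, suppose that $\varepsilon_m\ne\varepsilon_{m+1}$. Then, for every $i$, the parent of $X_i$ in \eqref{eq: completion} is $F_m$. The type of $X_i$ is $a$ for $i\le m$ and $b$ for $i>m$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: one change}, there is no other change of sign. Let $i\le m$ and $q\ge i$. By Lemma \ref{lem: signs}, $X_i$ is injective in $\gen{X_i,F_i,\cdots,F_{q-1}}$ if and only if $q\le m$. So $X_i$ has type $a$ and parent $F_m$. Similarly, for $i>m$ and $p\le i$, the module $X_i$ is projective in $\gen{F_p,\cdots,F_{i-1},X_i}$ if and only if $p>m$. So $X_i$ has type $b$ and parent $F_m$.
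\end{proof}

\begin{prop}\label{prop: forest}
For linearly oriented $A_n$, the parent of a term is its parent in the rooted labeled forest of \cite{IS1}.
\end{prop}

\begin{proof}
We use the following results of \cite{IS1}. The forest is the Hasse diagram of the terms under inclusion of supports. Any two supports are nested or disjoint. The length of a term is the number of terms whose supports it contains, itself included. A term has type $c$ if it is a root of the forest, and otherwise it has type $a$ exactly when its parent in the forest is on its right.

It follows that the support of each term contains exactly one vertex which is in the support of no smaller term. Suppose that $X_i$ is not a root of \eqref{eq: completion}, and delete it. Its parent in the forest now has two such vertices, and every other term still has one. So this parent is a term $F_{m'}$ which does not depend on $i$, and $X_i$ has type $a$ if and only if $i\le m'$. By Proposition \ref{prop: parent}, $m'=m$.
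\end{proof}

\begin{eg}\label{eg: cycle}
In general the parent relation has cycles. For the quiver $1\to2\leftarrow3$, the sequence $(P_1,P_3,I_2)$ has word $aab$. Both $P_1$ and $P_3$ have parent $I_2$, and $I_2$ has parent $P_1$. This sequence and $(P_3,P_1,I_2)$ account for the term $2a^2b$ in Example \ref{eg: A3}.
\end{eg}

\subsection{Distribution of parents}

\begin{thm}[Theorem \ref{thm C}]\label{thm: parents}
Let $\Lambda$ be a connected Dynkin algebra with $n\ge2$ and Coxeter number $h$, and put $\theta=\frac{h-2}{(n-1)h}$. In a uniformly random complete exceptional sequence, $E_j$ is the parent of $E_k$ with probability $\theta$ for all $j\ne k$. Consequently $E_k$ has type $a$, $b$, $c$ with probability
\[
	(n-k)\theta,\qquad(k-1)\theta,\qquad 2/h,
\]
respectively.
\end{thm}

The last of these three probabilities was found in \cite{CI}.

\begin{proof}
For $1\le m<n$, let $N_m$ be the number of exceptional sequences of length $n-1$ with $\varepsilon_m\ne\varepsilon_{m+1}$. Let $N_0$ be the number with no change of sign. By (F3), deletion of the $k$th term is a bijection from complete sequences to sequences of length $n-1$. By Lemma \ref{lem: one change}, there are $N=N_0+N_1+\cdots+N_{n-1}$ complete sequences, and $E_k$ is a root in $N_0$ of them. By Proposition \ref{prop: parent}, the number in which $E_j$ is the parent of $E_k$ is $N_j$ for $j<k$ and $N_{j-1}$ for $j>k$.

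Take $(k,j)=(m,m+1)$. We see that $N_m$ is the number of complete sequences in which $E_m$ is not injective in $\gen{E_m,E_{m+1}}$. This condition involves only the pair $(E_m,E_{m+1})$. By (F3), the map
\[
	(E_1,\cdots,E_n)\mapsto(Y,E_1,\cdots,E_{n-1})
\]
permutes the complete sequences. For $1\le m\le n-2$ it moves this pair one place to the right. Hence $N_1=N_2=\cdots=N_{n-1}$.

Taking $k=n$, we see that $N_0$ counts the complete sequences whose last term is projective. By Proposition \ref{prop: Phi} and \eqref{eq: Phi}, $N_0/N=2/h$. Therefore $N_m/N=(1-2/h)/(n-1)=\theta$ for $m\ge1$.
\end{proof}

\begin{cor}\label{cor: independence}
For a connected Dynkin algebra, the events ``$E_k$ is relatively projective'', $1\le k\le n$, are independent if and only if the Dynkin type is $A_n$, $B_n$, $C_n$ or $G_2$.
\end{cor}

\begin{proof}
Independence in types $A$, $B$, $C$ is proved in \cite{I1}, \cite{IS2}. It is also the case $r=0$, $k=n$ of Lemma \ref{lem: Phi r} below. In type $G_2$ it holds because $E_1$ is always relatively projective.

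Conversely, suppose that the events are independent and $n\ge2$. Their probabilities are $p_k=1-(k-1)\theta$. If $d_1,\cdots,d_n$ are the degrees, then \eqref{eq: degrees} gives
\[
	\prod_{k=1}^n\bigl(p_ka+(1-p_k)b\bigr)=\prod_{i=1}^n\Bigl(\frac{d_i}ha+\Bigl(1-\frac{d_i}h\Bigr)b\Bigr).
\]
By unique factorization, the degrees are the numbers $hp_k$. So they form an arithmetic progression from $2$ to $h$. For $D_n$ with $n\ge4$, the two smallest degrees are $2$ and $4$, so the progression would end at $2n$, whereas $h=2n-2$. For $E_6$, $E_7$, $E_8$, $F_4$, the three smallest degrees are $(2,5,6)$, $(2,6,8)$, $(2,8,12)$, $(2,6,8)$. None of these is an arithmetic progression.
\end{proof}

\section{Product formulas}\label{sec 4}

We evaluate the shuffle formula for linear quivers of types $A$, $B$ and $C$. Then we show that these are the only connected cases in which $G_\Lambda$ splits into linear factors.

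\subsection{Linear quivers}

\begin{thm}\label{thm: products}
Let $1\le k\le n$.
\begin{enumerate}
\item For linearly oriented $A_n$,
\[
	G_{\Lambda,k}=\frac1{k+1}\binom nk\bigl((n-k)b+(k+1)c\bigr)\prod_{j=1}^{k-1}\bigl(ja+(n-j)b+c\bigr).
\]
\item For linearly oriented $B_n$ or $C_n$, we have, in noncommuting variables and with $i$ increasing from left to right,
\[
	\Psi_{\Lambda,k}=\binom nk\prod_{i=1}^k\bigl((k-i)a+(n-k+i-1)b+c\bigr).
\]
\end{enumerate}
\end{thm}

The case $k=n$ of (1) is \eqref{eq: IS}. We need two lemmas. For a linear form $p$ in the noncommuting variables $a,b,c$, let
\[
	(p)_r=p\,(p+y)(p+2y)\cdots(p+(r-1)y),\qquad(p)_0=1.
\]
The first lemma is a shuffle version of the Vandermonde identity.

\begin{lem}\label{lem: Vandermonde}
For linear forms $p,q$, we have $\sum_{r=0}^k(p)_r\sh(q)_{k-r}=(p+q)_k$.
\end{lem}

\begin{proof}
The last letter of a shuffle comes from the last factor of one of the two products. So, for $k\ge1$, the left side equals
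\[
	\sum_{r+s=k-1}\bigl((p)_r\sh(q)_s\bigr)\bigl((p+ry)+(q+sy)\bigr).
\]
The last factor is $p+q+(k-1)y$ in every term, and the lemma follows by induction.
\end{proof}

Let $\Phi^{(r)}_j=\sum_{|U|=r}\Phi_{V\setminus U,j}$. The next lemma is a form of the independence theorems of \cite{I1}, \cite{IS2}. We derive it from \eqref{eq: Phi}.

\begin{lem}\label{lem: Phi r}
For $0\le r\le k\le n$,
\[
	\Phi^{(r)}_{k-r}=\begin{cases}
	\dfrac{r+1}{k+1}\dbinom nk\bigl((k+1)a+(n-k)b\bigr)_{k-r}&\text{in type }A_n,\\[3mm]
	\dbinom nk\bigl(ka+(n-k)b\bigr)_{k-r}&\text{in types }B_n,C_n.
	\end{cases}
\]
\end{lem}

\begin{proof}
For $s,j\ge1$, the recursion \eqref{eq: Phi} gives
\[
	\Phi^{(s-1)}_j=\sum_{|U|=s}\Phi_{V\setminus U,j-1}\bigl(sa+\beta(U)b\bigr),\qquad
	\beta(U)=\sum_{v\in U}\Bigl(\frac{h(v,(V\setminus U)\cup v)}2-1\Bigr).
\]
The $s$ elements of $U$ cut the rest of the diagram into consecutive intervals of sizes $g_0,\cdots,g_s\ge0$ with sum $n-s$. Every such sequence of sizes occurs exactly once.

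In type $A_n$, the $i$th element of $U$ contributes $(g_{i-1}+g_i)/2$ to $\beta(U)$. The polynomial $\Phi_{V\setminus U}$ is unchanged when $g_0,\cdots,g_s$ are permuted. So we may replace $\beta(U)$ by its average over these permutations, which is $s(n-s)/(s+1)$. Thus
\[
	\Phi^{(s-1)}_j=\Phi^{(s)}_{j-1}\cdot\frac s{s+1}\bigl((s+1)a+(n-s)b\bigr).
\]

In types $B_n$ and $C_n$, count from the end with the double edge. The first element of $U$ contributes $g_0+g_1$, and the $i$th contributes $(g_{i-1}+g_i)/2$ for $i\ge2$. Now $\Phi_{V\setminus U}$ is unchanged when $g_1,\cdots,g_s$ are permuted, and the average of $\beta(U)$ is $g_0+g_1+\cdots+g_s=n-s$. Thus
\[
	\Phi^{(s-1)}_j=\Phi^{(s)}_{j-1}\cdot\bigl(sa+(n-s)b\bigr).
\]

In both cases, start from $\Phi^{(k)}_0=\binom nk$ and take $s=k,k-1,\cdots,r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: products}]
Here $V$ is totally ordered. An ordering $(u_1,\cdots,u_r)$ of $U$ is determined by choosing, independently for each $i$, the rank of $u_i$ among $u_1,\cdots,u_i$. Exactly one of the $i$ choices makes $u_i$ a record. So $R_U=(x)_r$, and Theorem \ref{thm: main} gives
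\[
	\Psi_{\Lambda,k}=\sum_{r=0}^k(x)_r\sh\Phi^{(r)}_{k-r}.
\]
In types $B_n$ and $C_n$, the two lemmas show that this is $\binom nk(x+ka+(n-k)b)_k$, which is (2).

In type $A_n$, put $q=(k+1)a+(n-k)b$ and let the variables commute. Then $G_{\Lambda,k}$ is $\frac1{k+1}\binom nk$ times
\begin{align*}
	\sum_{r=0}^k(r+1)\binom kr(x)_r(q)_{k-r}&=(x+q)_k+kx\,(x+y+q)_{k-1}\\
	&=\bigl((k+1)x+q\bigr)\,(x+y+q)_{k-1}.
\end{align*}
Here we used $r\binom kr(x)_r=kx\binom{k-1}{r-1}(x+y)_{r-1}$ and applied Lemma \ref{lem: Vandermonde} twice. Since $(k+1)x+q=(n-k)b+(k+1)c$ and $x+y+q=(k-1)a+(n-k+1)b+c$, this is (1).
\end{proof}

\subsection{The remaining quivers}

\begin{thm}\label{thm: converse}
Let $\Lambda$ be a connected Dynkin algebra. Then $G_\Lambda$ is a product of linear forms with complex coefficients if and only if $\Lambda$ is linearly oriented of type $A_n$, $B_n$ or $C_n$.
\end{thm}

\begin{proof}
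One direction is Theorem \ref{thm: products}. For the other, let $e$ be the coefficient of $c^n$ in $G_\Lambda$. The simple modules, suitably ordered, form an exceptional sequence of roots. So $e\ge1$, and a factorization can be written as
\[
	G_\Lambda=e\prod_{i=1}^n(\alpha_ia+\beta_ib+c).
\]
Vector space duality reverses complete exceptional sequences and exchanges the types $a$ and $b$. So $G_{\Lambda^{op}}(a,b,c)=G_\Lambda(b,a,c)$. Applying \eqref{eq: degrees} to $\Lambda$ and to $\Lambda^{op}$, we get
\begin{align}
	e\prod_i\bigl((1+\alpha_i)a+\beta_ib\bigr)&=\frac{n!}{|W|}\prod_i\bigl(d_ia+(h-d_i)b\bigr),\label{eq: c=a}\\
	e\prod_i\bigl(\alpha_ia+(1+\beta_i)b\bigr)&=\frac{n!}{|W|}\prod_i\bigl((h-d_i)a+d_ib\bigr).\label{eq: c=b}
\end{align}

\underline{Step 1}: The quiver is a linearly oriented path. The Coxeter number of a connected diagram occurs exactly once among its degrees. So, by \eqref{eq: c=a}, exactly one $\beta_i$ is zero. Hence $G_\Lambda(0,b,c)$ is not divisible by $c^2$. For the same reason, the product \eqref{eq: degrees} is divisible by $a$ whenever $T\ne\emptyset$. So only $U=V$ contributes to Corollary \ref{cor: commutative} when $a=0$, and
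\[
	G_\Lambda(0,b,c)=\sum_\sigma c^{\rec\sigma}b^{n-\rec\sigma},
\]
summed over the orderings of $V$. A sink is a record of every ordering. Therefore there is only one sink. The same argument for $\Lambda^{op}$ shows that there is only one source. The quiver is a tree, and each of its leaves is a source or a sink. So it is a path, and this path is linearly oriented.

\underline{Step 2}: The type is not $F_4$ or $G_2$. Let $s_i=1+\alpha_i+\beta_i$. By unique factorization in \eqref{eq: c=a}, $s_i\ne0$ and $(1+\alpha_i)/s_i$ is real. By \eqref{eq: c=b}, $\alpha_i/s_i$ is real. So $p_i=1/s_i$ is real. The probability generating function of the number of roots is
\[
	\frac{G_\Lambda(1,1,c)}{G_\Lambda(1,1,1)}=\prod_{i=1}^n\bigl(1+p_i(c-1)\bigr).
\]
It has no positive zero, so every $p_i$ is positive. Its derivative at $c=1$ is the expected number of roots, so $\sum p_i=2n/h$ by Theorem \ref{thm: parents}. Its leading coefficient is $\prod p_i=e|W|/(n!h^n)$. The inequality of arithmetic and geometric means now gives
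\[
	|W|\le e|W|\le 2^nn!.
\]
This fails for $F_4$, where $1152>384$, and for $G_2$, where $12>8$.
\end{proof}

\begin{cor}
For a connected Dynkin algebra, the types of the $n$ terms of a random complete exceptional sequence are independent if and only if $n=1$ or $\Lambda$ is linearly oriented of type $B_n$ or $C_n$.
\end{cor}

\begin{proof}
Independence for linear $B_n$ and $C_n$ is Theorem \ref{thm: products}(2). Conversely, independence makes $G_\Lambda$ a product of linear forms. By Theorem \ref{thm: converse}, it remains to exclude linear $A_n$ with $n\ge2$. There each term fails to be a root with positive probability, but by \eqref{eq: IS} every complete sequence has a root.
\end{proof}

For linear $B_n$ and $C_n$, this contains both the independence of relative projectivity \cite{IS2} and the independence of being a root \cite{CI}.

\subsection{Comments}

We have extended the enumeration and the parent relation of \cite{IS1}, but not the bijection with forests. By Example \ref{eg: cycle}, the parent relation need not be a forest, and different sequences can have their parents in the same positions. Two questions remain. Which functions on $\{1,\cdots,n\}$ occur as the parent function of a complete exceptional sequence for a given Dynkin quiver, and how often does each occur? Also, Theorem \ref{thm: main} involves cancellation when it is expanded in $a$, $b$, $c$. Is there a version of it without subtraction?

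\end{document}
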